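\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Direct detection of Dark Matter via 3-body Inelastic Scattering below the Recoil Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The process $\chi+\chi+{\rm SM}\to\eta+{\rm SM}$ has been searched for as a recoil line, which confines nuclear searches to dark matter (DM) masses $m_\chi\geq5$~MeV. We show that this threshold can be removed. The same amplitude produces electronic excitations at a rate that is fixed by optical data and, at given $\langle\sigma v^2\rangle$, is independent of $m_\chi$. Published SENSEI, XENON10 and XENONnT data then constrain the couplings to nucleons and to electrons down to $m_\chi=10$~eV. At the heavy end we find that three-body unitarity is stronger than the existing nuclear limits, by up to six orders of magnitude for a velocity-independent amplitude. In the dark photon model proposed for this process, the amplitude on a bound electron has a pole in the physical region. The pole gives a line at energy $m_\chi$, which improves the direct detection limit on the model by more than 25 orders of magnitude.
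\end{abstract}

\maketitle

\section{Introduction}

Dark matter (DM) has so far been seen only through gravity, and its mass is undetermined over many orders of magnitude. Underground detectors work best above a few GeV, since a lighter particle carries too little kinetic energy to give a nucleus a visible recoil~\cite{Kahn}. Reactions that release rest mass or binding energy offer a way to go lower.

Examples are the absorption of fermionic DM~\cite{Dror} and the Co-SIMP process~\cite{CoSIMP}. Chao, Jin and Peng~\cite{CJP} proposed the general reaction $\chi+\chi+T\to\eta+T$, where $T$ is an electron or a nucleus and $\eta$ is dark radiation or a DM bound state. They projected limits on its rate coefficient $\langle\sigma v^2\rangle$ and fitted the XENON1T excess, since excluded~\cite{XnT}, with a dark photon model. The \textsc{Majorana Demonstrator}~\cite{MJD} and CDEX-10~\cite{CDEX} then searched for the nuclear recoil line. To our knowledge the lowest masses reached are those of CDEX-10: 5~MeV for a massless $\eta$, and 14~MeV for a bound state. For electrons, the recoil peak of Ref.~\cite{CJP} falls below its 1~keV threshold at $m_\chi\simeq16$~keV.

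In this Letter we obtain three results. First, the $3\to2$ rate into electronic excitations does not fall as $m_\chi$ decreases, so existing data reach $m_\chi=10$~eV. For nucleons this is a factor $5\times10^5$ below CDEX-10. Second, the published nuclear limits lie above the unitarity bound, whereas ours lie below it for $m_\chi\lesssim0.7$~MeV. Third, the scalar model of Ref.~\cite{CJP} is dominated by a pole that free-electron kinematics misses. The tools are borrowed. They are the dielectric description of DM scattering~\cite{ELF}, plasmon detection~\cite{Plasmon}, and the Migdal effect~\cite{Migdal}, in particular its relation to photoabsorption~\cite{Liu} and its use for DM absorption~\cite{Dzuba}.

We begin with the general rate, the resulting limits and the unitarity bound. We then treat the dark photon model and conclude. The derivations and numerical inputs are collected in the Supplemental Material.

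\section{$3\to2$ processes on bound targets}

We write $K\equiv\langle\sigma v^2\rangle$, normalized so that a free target at rest reacts at the rate $n_\chi^2K$. Here $n_\chi=\rho_\chi/m_\chi$ and $\rho_\chi=0.4~{\rm GeV/cm^3}$. The coupling is spin independent, with coefficient $K_e$ per electron or $K_N$ per nucleon. A nucleus has $K_A=A^2F_H^2K_N$, where $F_H$ is the Helm form factor. With $\xi=m_\eta/m_\chi<2$, an energy deposit $\omega$ comes with the momentum transfer
\be
q=\sqrt{(2m_\chi-\omega)^2-\xi^2m_\chi^2},\quad q_0=\sqrt{4-\xi^2}\,m_\chi,
\ee
where $q_0$ is the value at $\omega=0$. The rate per unit detector mass is
\be
\frac{dR}{d\omega}=n_\chi^2K\,\frac{q}{q_0}\,|F(\omega)|^2\,S(q,\omega). \label{master}
\ee
The function $S$ is the dynamic structure factor of the electron or nucleon density. The form factor $F$ is the dark-sector amplitude divided by its value at $\omega=0$, so $F=1$ for a contact interaction.

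A free target has $S\propto\delta(\omega-q^2/2m_T)$, which gives the line of Ref.~\cite{CJP} at $\Delta E=q_0^2/[2(m_T+2m_\chi)]$. A bound target can accept any energy up to $(2-\xi)m_\chi$, which for light DM is much larger than $\Delta E$. At small $q$,
\be
S=c^2\,\frac{q^2\mu(\omega)}{4\pi^2\alpha\,\omega},\qquad
\mu=\frac{\omega}{\rho_T}\,{\rm Im}\frac{-1}{\varepsilon(\omega)}, \label{dipole}
\ee
where $\varepsilon$ is the dielectric function and $\rho_T$ the density of the material. For $|\varepsilon|\simeq1$, $\mu$ is the photoabsorption coefficient per unit mass. The constant is $c=1$ for electrons and $c=m_e/m_u=5.49\times10^{-4}$ for nucleons, with $m_u$ the atomic mass unit. The plane-wave final states of Ref.~\cite{CJP} are not orthogonal to the bound states and do not have this $q^2$ limit.

The factor $q^2$ now cancels the mass dependence of $n_\chi^2$:
\be
\frac{dR}{d\omega}=\frac{(4-\xi^2)\rho_\chi^2\,c^2K}{4\pi^2\alpha}\,
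\frac{\mu(\omega)}{\omega}\left(\frac{q}{q_0}\right)^{3}|F|^2 . \label{main}
\ee
This is our main formula. For $\omega\ll(2-\xi)m_\chi$ the last two factors tend to one for any smooth amplitude. Neither the rate nor the spectrum then depends on $m_\chi$. The cancellation needs two DM particles in the initial state, and has no analogue in single-particle absorption.

Integrating over a window $[\omega_1,\omega_2]$ gives
\be
R=\frac{4.4\times10^{-23}}{\rm kg\,day}\left(1-\frac{\xi^2}{4}\right)
\frac{c^2K}{{\rm GeV}^{-5}}\,\frac{I}{\rm cm^2/g}, \label{number}
\ee
with $I=\int d\omega\,(\mu/\omega)(q/q_0)^3|F|^2$. In Tab.~\ref{tab:limits} we apply this to the silicon plasmon, the xenon $4d$ resonance and the xenon $M$ shell. No background is subtracted, so the limits are conservative.

Near the lower end of each mass range the phase-space factor matters. For $\xi=0$ and $F=1$ it weakens the limit by at most $(1-\omega_2/2m_\chi)^{-3}$. At $m_\chi=10$~eV the full integral gives
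\be
K_N<9\times10^{27}~{\rm GeV^{-5}},\quad K_e<3\times10^{21}~{\rm GeV^{-5}} .
\ee
For the bound-state value $\xi=1.87$ used by CDEX-10, the whole silicon window is open above $m_\chi\simeq150$~eV, in place of 14~MeV. The lowest masses presuppose bosonic DM.

\begin{table*}[t]
\begin{tabular}{|l|c|c|c||c|c||c|c|}
\hline
Data & Window & $R_{\max}$ [${\rm kg^{-1}day^{-1}}$] & $I$ [${\rm cm^2/g}$] & $K_N$ [GeV$^{-5}$] & $m_\chi$ & $K_e$ [GeV$^{-5}$] & $m_\chi$\\ \hline
SENSEI~\cite{SENSEI} & 16--20 eV & 73 & $2\times10^5$ & $3\times10^{25}$ & 10 eV--0.5 keV & $9\times10^{18}$ & 10 eV--0.5 keV\\
XENON10~\cite{X10,APP} & 80--120 eV & 19.3 & $1.8\times10^4$ & $9\times10^{25}$ & 60 eV--5 MeV & $3\times10^{19}$ & 60 eV--1 keV\\
XENONnT~\cite{XnT} & 2--4 keV & $2.8\times10^{-3}$ & $6.8\times10^2$ & $4\times10^{23}$ & 2 keV--5 MeV & $1\times10^{17}$ & 2--5 keV\\ \hline
\end{tabular}
\caption{Upper limits (90\% C.L., rounded up) on $K=\langle\sigma v^2\rangle$ for $\xi=0$. The values of $I$ and $K$ are those on the plateau $2m_\chi\gg\omega_2$. For other $\xi$ the plateau limits are multiplied by $4/(4-\xi^2)$. The upper ends of the sub-MeV mass ranges keep $q$ small enough for Eq.~(\ref{dipole}).}
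\label{tab:limits}
\end{table*}

We next ask how large $K_A$ can be. The searches of Refs.~\cite{CJP,MJD,CDEX} treat the amplitude as independent of the DM velocities. If this holds for $v_1^2+v_2^2\le2v_{\max}^2$, where $v_{\max}=776$~km/s is the largest halo speed in the laboratory, unitarity requires
\be
K_A\le\frac{8\pi^2}{m_\chi^5v_{\max}^4}=\frac{1.8\times10^{12}}{m_\chi^5}. \label{U1}
\ee
This is the $s$-wave bound known from atomic recombination~\cite{DIncao} and thermal freeze-out~\cite{k2}, evaluated at the top of the halo spectrum.

The velocity assumption can be dropped. Suppose that at most $N$ partial waves react at each energy. For spinless particles and a single total angular momentum $J$, $N=2J+1$. Then, for any resonance or Sommerfeld enhancement, the standard halo gives
\be
K_A\le\frac{32\pi^2N\,h(\sqrt2\,v_E/v_0)}{m_\chi^5v_0^4}=\frac{2.9\times10^{15}\,N}{m_\chi^5}, \label{U2}
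\ee
where $h(y)=\int_0^\infty x\,e^{-(x-y)^2}dx$, $v_0=220$~km/s and $v_E=232$~km/s.

Tab.~\ref{tab:U} compares these bounds with CDEX-10. Eq.~(\ref{U1}) is stronger at every entry, by factors from 6 to $4\times10^6$. For $\xi=0$ and $m_\chi>5.5$~MeV it lies below the best point of the CDEX-10 curve. Above 15~MeV it allows fewer than 2.3 events in the \textsc{Majorana} exposure, quoted in Ref.~\cite{CDEX} as 52.6~kg\,yr, so it is stronger than that search as well. In xenon it gives
\be
R\le\frac{370}{\rm t\,yr}\left(\frac{10~{\rm MeV}}{m_\chi}\right)^7 .
\ee
The rate is below one event per tonne-year for $m_\chi>24$~MeV. With Eq.~(\ref{U2}) the same holds above $67\,N^{1/7}$~MeV.

For xenon, Eq.~(\ref{U1}) reads $K_N\le1.0\times10^{23}\,({\rm MeV}/m_\chi)^5~{\rm GeV^{-5}}$. The limits of Tab.~\ref{tab:limits} are below this for $m_\chi\lesssim0.7$~MeV. To our knowledge they are the first limits on velocity-independent nuclear $3\to2$ scattering that exclude values allowed by unitarity.

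\begin{table}[t]
\begin{tabular}{|c|c||c|c|c|}
\hline
$\xi$ & $m_\chi$ [MeV] & CDEX-10 & Eq.~(\ref{U1}) & Eq.~(\ref{U2}), $N=1$\\ \hline
0 & 5 & $1.3\times10^{-46}$ & $1.9\times10^{-47}$ & $3.2\times10^{-44}$\\
0 & 21.5 & $1.2\times10^{-47}$ & $3.9\times10^{-51}$ & $6.5\times10^{-48}$\\
1.87 & 14.1 & $3.5\times10^{-46}$ & $3.9\times10^{-50}$ & $6.4\times10^{-47}$\\
1.87 & 60.6 & $3.4\times10^{-47}$ & $7.8\times10^{-54}$ & $1.3\times10^{-50}$\\ \hline
\end{tabular}
\caption{Upper bounds on $n_\chi K_N$ in cm$^2$ for germanium, at the lightest and the most sensitive mass of CDEX-10. As in Ref.~\cite{CDEX}, this table uses $\rho_\chi=0.3~{\rm GeV/cm^3}$.}
\label{tab:U}
\end{table}

\section{The Model}

We now take a real scalar $\chi$ and $\eta=A'$, a dark photon, with
\be
\mathcal L\supset\frac{G}{2}\chi^2A'_\mu A'^\mu+\frac{m_{A'}^2}{2}A'_\mu A'^\mu+\epsilon eA'_\mu J^\mu_{\rm em}. \label{L}
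\ee
For $G=g_D^2$ this is the vertex from which Ref.~\cite{CJP} computes its scalar DM rate. If $\chi$ is part of a charged field, the exchange of its partner must be added unless the partner is heavy. No such graph arises if $\chi$ is neutral and couples through $-\frac{\lambda}{2}\chi^2|H_D|^2$ to the dark Higgs field. That renormalizable model gives Eq.~(\ref{L}) with $G=\lambda m_{A'}^2/(s-m_h^2)$, where $\sqrt s\simeq2m_\chi$ is the energy of the pair and $m_h$ is the dark Higgs mass.

\textbf{\textit{DM--electron scattering through the pole.}}
We keep only the longitudinal $A'$, which gives a lower bound on the rate. Its amplitude has the form assumed in Eq.~(\ref{master}), with
\begin{align}
K_e&=\frac{\alpha\epsilon^2G^2(4-\xi^2)^{3/2}}{16\,\xi^2m_\chi^5}, \label{Ke}\\
F(\omega)&=\frac{q_0^2-2m_\chi\omega}{q\,q_0}\,\frac{m_\chi}{m_\chi-\omega}. \label{F}
\end{align}
For $1<\xi<2$ one has $F\ge1$, and Tab.~\ref{tab:limits} applies. For $\xi<1$ the pole at $\omega=m_\chi$ lies in the physical region. It is absent from Ref.~\cite{CJP}, where the propagator denominator is given its free-electron value $2m_e\omega+m_{A'}^2$. The true value is $4m_\chi(m_\chi-\omega)$, and the two agree only at $\omega=\Delta E$.

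At the pole the exchanged dark photon is real, so the DM pair need not be inside the detector. As for $t$-channel singularities at colliders~\cite{Melnikov}, the size of the source makes the rate finite. Here the relevant length is
\be
L=\int\frac{d\Omega}{4\pi}\int_0^\infty d\ell\,\frac{\rho^2(\ell,\Omega)}{\rho_\chi^2}\ \ge\ 4.1~{\rm kpc}.
\ee
The inequality assumes only that the halo density $\rho$ is at least $\rho_\chi$ inside the solar radius. The result is a line at $\omega=m_\chi$ with rate
\be
R_{\rm line}=\frac{(2-\xi^2)^2}{(4-\xi^2)^{3/2}}\,
\frac{\rho_\chi^2\,m_\chi L\,\mu(m_\chi)}{\pi\alpha}\,K_e . \label{line}
\ee
Physically this is annihilation in the halo followed by absorption in the detector. Signals from on-shell mediators of this kind were considered in Ref.~\cite{Du}. The point here is that the line is part of the $3\to2$ amplitude itself, at the same order in the couplings.

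For $\xi\ll1$ its ratio to the recoil peak on $Z$ free electrons is
\be
\frac{R_{\rm line}}{R_{\rm recoil}}=\frac{m_\chi^3L\,\sigma_\gamma(m_\chi)}{2\pi\alpha Z}, \label{ratio}
\ee
where $\sigma_\gamma$ is the atomic photoabsorption cross section. All couplings cancel. In xenon at $m_\chi=29.7$~keV, the best-fit mass of Ref.~\cite{CJP}, the ratio is at least $3\times10^{28}$.

\textbf{\textit{Limits from the line.}}
For $\xi\ll1$ the XENONnT rate of Tab.~\ref{tab:limits} gives
\be
K_e<2\times10^{-13}~{\rm GeV^{-5}},\quad 2~{\rm keV}\le m_\chi\le20~{\rm keV}. \label{linelimit}
\ee
We assume $\epsilon\xi<10^{-8}$, so that the Earth is transparent. For comparison, a background-free tonne-year search for the recoil peak would reach $6\times10^{12}~{\rm GeV^{-5}}$ at 17~keV. The gain exceeds 25 orders of magnitude. Ref.~\cite{CJP} found an unconstrained region along $\epsilon\propto m_{A'}$. That is a line of constant $K_e$, and Eq.~(\ref{ratio}) excludes all of it.

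\textbf{\textit{Rates allowed by astrophysics.}}
For $\xi\ll1$, the coefficient is tied to the cross section for $\chi\chi\to A'A'$ by $K_e=2\pi\alpha\epsilon^2\xi^2\,\sigma v/m_\chi^3$. The loss rate $\Gamma=n_\chi\sigma v$ must be small enough for the halo to survive. Solar emission also requires $\epsilon m_{A'}<3\times10^{-12}$~eV~\cite{APP}, a bound that XENON1T has tightened by more than an order of magnitude~\cite{Solar}. At keV masses these two conditions together are much stronger than Eq.~(\ref{linelimit}).

They leave room at lower mass. On the silicon plasmon, $m_\chi=16.7$~eV, Eq.~(\ref{line}) becomes
\be
R_{\rm line}\simeq\frac{0.16}{\rm kg\,yr}\left(\frac{\epsilon m_{A'}}{10^{-13}\,{\rm eV}}\right)^2
(\Gamma\cdot100\,{\rm Gyr})\,\frac{L}{4.1\,{\rm kpc}} . \label{Si}
\ee
This is about five events in the 30~kg\,yr planned for Oscura~\cite{Oscura}. With the same $\Gamma$ and $\epsilon m_{A'}$, the recoil peak at $m_\chi=17$~keV gives $10^{-40}$ events per tonne-year of xenon.

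For constant $G$, such a value of $\Gamma$ would have depleted the DM at early times. The Supplemental Material gives an estimate showing that a dark Higgs resonance avoids this for redshifts up to $10^8$. The example needs $m_h$ tuned to one part in $10^7$, and we offer no production mechanism for it.

\section{Conclusion}

The reach of $3\to2$ scattering is set by the electronic excitation energy of the detector, and not by its recoil threshold. The inelastic rate is independent of $m_\chi$ and follows from optical data. This lowers the smallest mass tested from 5~MeV to 10~eV for nucleons, and from the keV scale to 10~eV for electrons. Above about 1~MeV, unitarity gives the strongest bound on a velocity-independent nuclear amplitude. In the dark photon model the leading signal is a line at $m_\chi$.

The limits of Tab.~\ref{tab:limits} use no information about stars or the early Universe. In a specific model such information can be much more restrictive, as it is for Eq.~(\ref{L}) at keV masses. The unitarity bounds assume the standard halo and do not cover DM bound to the Earth. A spectral fit of Eq.~(\ref{main}) by the experiments should improve on our counting limits.

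\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\setcounter{subsection}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Throughout, $m\equiv m_\chi$.

\subsection{Derivation of the rate on a bound target}

A spin-independent amplitude has the form $\mathcal M(q)\langle f|\hat n_{\bf q}|0\rangle$. Here $\hat n_{\bf q}=\sum_je^{i{\bf q}\cdot{\bf x}_j}$ runs over electrons or nucleons, and only the dark particles are normalized relativistically. For a detector of mass $M_{\rm det}$, averaging over directions, define
\be
S(q,\omega)=\frac{1}{M_{\rm det}}\sum_f|\langle f|\hat n_{\bf q}|0\rangle|^2\,\delta(\omega-E_f+E_0).
\ee
Neglecting the DM velocities, the golden rule gives
\be
R=\frac{n_\chi^2}{2}\,\frac{1}{4m^2}\int\frac{d^3q}{(2\pi)^32E_\eta}\,|\mathcal M|^2\,2\pi S(q,2m-E_\eta)
=\int d\omega\,\frac{n_\chi^2\,q\,|\mathcal M|^2}{16\pi m^2}\,S(q,\omega),
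\ee
where we used $d^3q=4\pi qE_\eta\,dE_\eta$. A heavy free target contributes $\delta(\omega)$ to $M_{\rm det}S$, so
\be
K=\frac{q_0|\mathcal M(q_0)|^2}{16\pi m^2}. \label{Kdef}
\ee
This proves Eq.~(\ref{master}), with $F=\mathcal M(q)/\mathcal M(q_0)$. The factor $1/2$ counts identical pairs and cancels in Eq.~(\ref{master}).

{\it Electrons.} For an atom, let ${\bf D}=\sum_j{\bf r}_j$ be the sum of the electron positions relative to the nucleus. By orthogonality, $\langle f|\hat n_{\bf q}|0\rangle=i{\bf q}\cdot\langle f|{\bf D}|0\rangle+O(q^2)$ for $f\neq0$. Photoabsorption measures the same matrix elements:
\be
\sigma_\gamma(\omega)=4\pi^2\alpha\,\omega\sum_f|\langle f|D_z|0\rangle|^2\,\delta(\omega-E_f+E_0).
\ee
This gives Eq.~(\ref{dipole}) with $c=1$. In a medium the corresponding statement is $S=q^2\,{\rm Im}[-1/\varepsilon(q,\omega)]/(4\pi^2\alpha\rho_T)$~\cite{ELF}, taken at $q\to0$. The expansion parameter is $qr$, with $r$ the size of the orbital. We require $q\le1$~keV for the plasmon, $q\le2$~keV for the $4d$ shell and $q\le10$~keV for the $M$ shell.

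{\it Nucleons in an atom.} If the atom has mass $M=Am_u$ and center of mass ${\bf X}$, the nucleus is at ${\bf X}-(m_e/M){\bf D}$. Hence
\be
\hat n_{\bf q}=A\,e^{i{\bf q}\cdot{\bf X}}\left[1-i\frac{m_e}{M}\,{\bf q}\cdot{\bf D}+\dots\right].
\ee
The sum over center-of-mass states gives one, since their energy $q^2/2M$ is negligible compared with $m$. The inelastic term is therefore the electron result times $(Am_e/M)^2=(m_e/m_u)^2$, which is the relation of Ref.~\cite{Liu}. The expansion parameter is now $qr\,m_e/M$. It is small, and $F_H\simeq1$, for all $m\le5$~MeV.

{\it Nucleons in a solid.} The same factor holds for collective modes. The mass density $\hat\varrho=m_u\hat n^N+m_e\hat n^e$ obeys $\partial_t^2\hat\varrho=\partial_i\partial_j\hat T^{ij}$, by conservation of mass and momentum. For a state $f$ with finite excitation energy $\omega$,
\be
\langle f|\hat\varrho_{\bf q}|0\rangle=\frac{q_iq_j}{\omega^2}\langle f|\hat T^{ij}_{\bf q}|0\rangle=O(q^2),
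\ee
because the stress tensor of a neutral medium has finite matrix elements as $q\to0$. The matrix element of $\hat n^e_{\bf q}$ is $O(q)$. At leading order, then, $\langle f|\hat n^N_{\bf q}|0\rangle=-(m_e/m_u)\langle f|\hat n^e_{\bf q}|0\rangle$. This completes the derivation of Eq.~(\ref{dipole}). Eq.~(\ref{main}) follows from $n_\chi^2q_0^2=(4-\xi^2)\rho_\chi^2$.

\subsection{Inputs for the limits}

We use $1~{\rm GeV^{-5}}=2.99\times10^{-69}~{\rm cm^5}$, or $8.97\times10^{-59}~{\rm cm^6/s}$ as a rate coefficient, and $\rho_\chi=3.07\times10^{-42}~{\rm GeV^4}$. The optical inputs and the small-$q$ expansion should be regarded as accurate to tens of percent.

{\it SENSEI.} No event with 4--10 electrons was seen, and the effective exposure exceeds 63~g\,day in each of these bins~\cite{SENSEI}. A deposit of 16--20~eV creates on average more than four electron-hole pairs~\cite{RK}, and we take an acceptance of $1/2$. Thus $R_{\max}=2.3/(0.063\times0.5)=73~{\rm kg^{-1}day^{-1}}$. We describe the plasmon by
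\be
{\rm Im}\frac{-1}{\varepsilon}=\frac{\omega_p^2\gamma_p\,\omega}{(\omega^2-\omega_p^2)^2+\gamma_p^2\omega^2},
\ee
with $\omega_p=16.7$~eV and a width of 3--4~eV~\cite{Raether}. For $\gamma_p=4$~eV the values at $16,17,\dots,20$~eV are 3.86, 4.01, 2.78, 1.69 and 1.06. Simpson's rule gives an integral of 11.1~eV, and a smaller width in this range gives more. With $\rho_T=2.33~{\rm g/cm^3}$ this is $I=2.4\times10^5~{\rm cm^2/g}$, which we round down. At $m=10$~eV the weight $(1-\omega/2m)^3$ reduces the integral to 0.030~eV, so $I=6.6\times10^2~{\rm cm^2/g}$.

{\it XENON10.} Counting all 246 events below about 80 electrons, Ref.~\cite{APP} bounds the ionization rate by $19.3~{\rm kg^{-1}day^{-1}}$. The $4d$ resonance peaks near 25~Mb at 100~eV and averages well above 10~Mb over 80--120~eV~\cite{Henke}. We take $10~{\rm Mb}\times\ln1.5$ per atom, or $I=1.8\times10^4~{\rm cm^2/g}$.

{\it XENONnT.} The efficiency-corrected rate in 1--30~keV is $(15.8\pm1.3)~{\rm (t\,yr\,keV)^{-1}}$~\cite{XnT}. Attributing all of it to signal gives at most $506~{\rm (t\,yr)^{-1}}$. We double this to allow for the lower efficiency near threshold, so $R_{\max}=2.8\times10^{-3}~{\rm kg^{-1}day^{-1}}$. The attenuation coefficients at 2, 3 and 4~keV are about 2090, 780 and $380~{\rm cm^2/g}$~\cite{NIST}. Power-law interpolation gives $I\simeq700~{\rm cm^2/g}$, and we use 680 to allow for scattering. For the line we use $m\,\mu(m)\ge500~{\rm keV\,cm^2/g}$ over 2--20~keV, and $\mu\simeq8~{\rm cm^2/g}$ at 30~keV.

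{\it CDEX-10.} Ref.~\cite{CDEX} plots its $3\to2$ limits but quotes numbers for fermionic absorption. These are $\sigma_{NC}<2.5\times10^{-46}~{\rm cm^2}$ at its lowest mass, 10~MeV, and $2.4\times10^{-47}~{\rm cm^2}$ at its best point, 43~MeV. Absorption at mass $q_0$ gives the same line as $3\to2$ scattering. Equating Eqs.~(4) and (6) of that paper gives $n_\chi K_N=\sigma_{NC}/\sqrt{4-\xi^2}$, which is how Tab.~\ref{tab:U} was obtained. We use $A^2=5280$, with $F_H^2=0.99$ and $0.77$ at the two momenta.

\subsection{Derivation of the unitarity bounds}

Up to corrections of order $m/m_T$, the target frame is the center-of-mass frame. The kinetic energy is $E=(p_1^2+p_2^2)/2m$. For identical spinless DM, the measure on the energy shell and its total weight are
\be
d\nu_E=\frac12\,\frac{d^3p_1\,d^3p_2}{(2\pi)^6}\,\delta\Big(E-\frac{p_1^2+p_2^2}{2m}\Big),\qquad
\nu(E)=\frac{m^3E^2}{32\pi^3}.
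\ee
Write the scattering matrix as $1-2\pi i\,\delta(E_f-E_i)\,\mathcal T$. Let $B_E=2\pi\mathcal T$ be its block from $L^2(d\nu_E)$ to the $\eta T$ states. Unitarity gives $B_E^\dagger B_E\le1$, and the rank of $B_E$ is at most $N$. The diagonal kernel $b_E({\bf p}_1,{\bf p}_2)=\sum_f\delta(E_f-E)\,|2\pi\mathcal T_{fi}|^2$ therefore satisfies
\be
\int d\nu_E\,b_E={\rm Tr}\,B_E^\dagger B_E\le N. \label{trace}
\ee
In terms of the DM occupation number $f({\bf p})$, the rate per target is
\be
n_\chi^2K_A=\frac{1}{2\pi}\int dE\int d\nu_E\,f({\bf p}_1)f({\bf p}_2)\,b_E. \label{rateU}
\ee

If the amplitude is independent of the incoming momenta, $B_E$ has rank one and $b_E=b$ is constant. Then $K_A=b/4\pi$, and Eq.~(\ref{trace}) gives $K_A\le8\pi^2/(m^3E^2)$. Setting $E=mv_{\max}^2$ proves Eq.~(\ref{U1}). If the DM has several internal states, the argument applies to each pair $a\le a'$. The bound is unchanged because $\sum_{a\le a'}n_an_{a'}\le n_\chi^2$. It also holds for each nuclear spin state.

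For an arbitrary amplitude, $b_E\ge0$ and Eqs.~(\ref{trace}) and (\ref{rateU}) give
\be
n_\chi^2K_A\le\frac{N}{2\pi}\int dE\,\max_{\rm shell}\,f({\bf p}_1)f({\bf p}_2).
\ee
The standard halo has $f=(2\pi/m)^3\,n_\chi\,(\pi v_0^2)^{-3/2}e^{-({\bf v}+{\bf v}_E)^2/v_0^2}$. The cut at the escape speed changes its normalization by less than 1\%. The shell is a sphere of radius $V=\sqrt{2E/m}$ in the six-dimensional space $({\bf v}_1,{\bf v}_2)$. The Gaussian is centered a distance $\sqrt2\,v_E$ from the origin, so
\be
\max_{\rm shell}f({\bf p}_1)f({\bf p}_2)=\frac{64\pi^3n_\chi^2}{m^6v_0^6}\,e^{-(V-\sqrt2v_E)^2/v_0^2}.
\ee
Integrating with $dE=mV\,dV$ proves Eq.~(\ref{U2}). Explicitly, $h(y)=\frac12e^{-y^2}+\frac{\sqrt\pi}{2}\,y\,(1+{\rm erf}\,y)$ and $h(1.49)=2.65$. For $v_E=0$ and $N=1$ the bound reduces to the thermal average of $8\pi^2/(m^3E^2)$, as it should.

\subsection{The dark photon amplitude and its pole}

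The outgoing $A'$ has energy $E_\eta=2m-\omega$ and momentum $-{\bf q}$. Its longitudinal polarization vector is $e_L=(q,-E_\eta\hat{\bf q})/m_{A'}$. Current conservation, $\omega J^0={\bf q}\cdot{\bf J}$, gives
\be
e_L\cdot J=\frac{q^2+E_\eta\omega}{m_{A'}q}\,J^0=\frac{q_0^2-2m\omega}{m_{A'}q}\,J^0 .
\ee
The propagator denominator is $\mathcal D=q^2+m_{A'}^2-\omega^2=4m(m-\omega)$. Up to a phase,
\be
\mathcal M=2G\epsilon e\,\frac{q_0^2-2m\omega}{m_{A'}\,q\,\mathcal D}.
\ee
Together with Eq.~(\ref{Kdef}) this gives Eqs.~(\ref{Ke}) and (\ref{F}). The identity $(q_0^2-2m\omega)^2-q^2q_0^2=\omega^2m_{A'}^2$ shows that $F\ge1$ for $\omega<m$. As a check on the normalization, the best-fit point of Ref.~\cite{CJP} has $K_e=6\times10^{14}~{\rm GeV^{-5}}$. This gives 80 recoils per tonne-year, the size of the excess it was fitted to.

The factor $1/\mathcal D$ assumes an infinite uniform halo. In a finite halo the pairs act as a source $u({\bf x})e^{i{\bf q}\cdot{\bf x}-i\omega t}$, where $u=\rho({\bf x})/\rho_\chi$ varies slowly. The envelope $a({\bf x})$ of the mediator field obeys $(\mathcal D-2i{\bf q}\cdot\nabla)a=u$. The retarded solution at the detector is
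\be
a(0)=\frac{i}{2q}\int_0^\infty d\ell\;u(-\ell\hat{\bf q})\,e^{-i\mathcal D\ell/2q}.
\ee
Away from the pole this is $1/\mathcal D$. Across the pole, Parseval's theorem gives $\int d\mathcal D\,|a(0)|^2=(\pi/q)\int d\ell\,u^2$. After averaging over directions, the pole therefore contributes
\be
\frac{1}{\mathcal D^2}\to\frac{\pi L}{q}\,\delta(\mathcal D),\qquad
\frac{m^2}{(m-\omega)^2}\to\frac{4\pi m^3L}{q}\,\delta(\omega-m).
\ee
DM velocities broaden the line by about $10^{-3}m$ and leave its strength unchanged. At the pole, $q=\beta m$ with $\beta=\sqrt{1-\xi^2}$, and $q_0^2-2m\omega=(2-\xi^2)m^2$. Substituting into Eqs.~(\ref{master}) and (\ref{dipole}) gives Eq.~(\ref{line}). Since $q\le\omega$ here, the dipole approximation is as good as it is for a real photon.

Kinetic theory gives an independent derivation. The cross sections for annihilation into two longitudinal dark photons, and for absorbing one of them~\cite{APP}, are
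\be
\sigma v=\frac{G^2\beta\,(2-\xi^2)^2}{16\pi m^2\xi^4},\qquad
\sigma_L=\frac{\epsilon^2\xi^2}{\beta}\,\sigma_\gamma(m).
\ee
The flux at the Earth is $n_\chi^2\,\sigma v\,L$. Multiplying by $\sigma_L$ and eliminating $\epsilon G$ with Eq.~(\ref{Ke}) reproduces Eq.~(\ref{line}) exactly. Dividing Eq.~(\ref{Ke}) by $\sigma v$ gives $K_e=2\pi\alpha\epsilon^2\xi^2\sigma v/m^3$ for $\xi\ll1$.

Finally, a ray at angle $\theta<\pi/2$ from the Galactic center runs a length $2r_\odot\cos\theta$ inside the solar radius $r_\odot=8.2$~kpc. Averaging over the sky gives $L\ge r_\odot/2$. For $\xi\ll1$,
\be
R_{\rm line}\ge\frac{4.4\times10^{7}}{\rm kg\,day}\;\frac{m\,\mu(m)}{\rm keV\,cm^2/g}\;\frac{K_e}{{\rm GeV}^{-5}},
\ee
which yields Eq.~(\ref{linelimit}). Eq.~(\ref{Si}) uses ${\rm Im}(-1/\varepsilon)=4$ at the plasmon.

\subsection{A resonant example}

This subsection is an estimate and is not used in any limit. It applies the Breit--Wigner enhancement of Ref.~\cite{BW} to the dark Higgs model. Let $w$ be the dark Higgs expectation value, so that the width is $\Gamma_h=m_h^3/(32\pi w^2)$ for $\xi\ll1$. Write $s=m^2(4+v^2)$ for relative velocity $v$, and choose $m_h^2=m^2(4+v_0^2)$. Then
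\be
|G|^2\propto\frac{1}{(v^2-v_0^2)^2+\gamma^2},\qquad \gamma=\frac{m^2}{2\pi w^2}.
\ee
We average over the halo distribution $\sqrt{2/\pi}\,v^2e^{-v^2/2v_0^2}\,dv/v_0^3$ in the narrow-width limit. The halo cross section then exceeds that of cold DM, $v\to0$, by the factor $0.76\,v_0^2/\gamma$.

For $m=16.7$~eV and $w=1$~TeV this factor is $9\times10^{15}$. The local rate $\Gamma=(100~{\rm Gyr})^{-1}$ corresponds to $\lambda\simeq10^{-26}$. The resonance lives for about three weeks, so it decays where it is made and Eq.~(\ref{line}) still applies. The reference point of Eq.~(\ref{Si}) is reached with $m_{A'}=1$~eV and $\epsilon=10^{-13}$.

If the DM is cold at redshift $z=10^8$, its loss rate $\Gamma_z$ then satisfies $\Gamma_z/H\simeq5\times10^{-13}$, where $H$ is the Hubble rate. The dark photons produced have occupation number $2\pi^2n_\chi\Gamma_z/(m^3H)\simeq10^{-3}$, so stimulated annihilation is negligible. Both numbers decrease at later times, until halos form.

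\end{document}
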